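\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\ii}{\mathrm{i}}

\title[A short proof of 3D plasmon resonance in elastostatics]{A Short Proof of Three-dimensional Plasmon Resonance in Elastostatics}
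\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Li and Liu that determines the plasmon constants and the perfect plasmon waves of an elastic ball in $\R^3$. The two families that depend on the Lam\'e constants come from a single calculation of a divergence and a curl, in which one scalar relation yields both the Lam\'e equation and the transmission condition. No layer potentials, series matching or matrix eigenvalue problems are needed. The accompanying resonance and non-resonance theorems, including the critical radius, then follow from the Cauchy--Schwarz inequality and a $2\times2$ determinant. We correct a misprint in one of the constants, and we identify some hypotheses on the source that cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup}

We study the resonance of an elastic core-shell-matrix structure in $\R^3$, as formulated by Li and Liu \cite{LL3}. Fix real Lam\'e constants with
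\begin{equation}\label{eq:convex}
\mu>0,\qquad 3\lambda+2\mu>0,
\end{equation}
and write
\[
\cL\bu:=(\lambda+2\mu)\nabla\nabla\cdot\bu-\mu\nabla\times\nabla\times\bu,
\qquad \nabla^s\bu:=\tfrac12(\nabla\bu+\nabla\bu^T).
\]
Let $r=|x|$, $B_\rho=\{r<\rho\}$ and $\Sp=\partial B_1$. The core $\Sigma$ is either empty or a Lipschitz domain with $\overline\Sigma\subset B_R$. Given a real \emph{plasmon constant} $c$, put $A=c$ in the shell $B_R\setminus\overline\Sigma$ and $A=1$ elsewhere. The source $\mathbf f$ is a surface force on a sphere $\partial B_q$, $q>R$, whose density $\bF\in L^2(\partial B_q)^3$ has mean zero. For a loss parameter $\delta>0$, the displacement $\bu_\delta\in H^1_{\rm loc}(\R^3)^3$ solves
\begin{equation}\label{eq:lame}
\begin{cases}
\nabla\cdot\big[(A+\ii\delta)\big(\lambda(\nabla\cdot\bu_\delta)I+2\mu\nabla^s\bu_\delta\big)\big]=\mathbf f&\text{in }\R^3,\\
\bu_\delta=O(r^{-1})&\text{as }r\to\infty.
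\end{cases}
\end{equation}
For $D\subset\R^3$ set
\[
\bP_D(\bu,\bv):=\int_D\lambda(\nabla\cdot\bu)\overline{(\nabla\cdot\bv)}+2\mu\nabla^s\bu:\overline{\nabla^s\bv},
\qquad \bP:=\bP_{\R^3}.
\]
These forms are nonnegative by \eqref{eq:convex}. The dissipated energy is $\bE_\delta:=\frac\delta2\bP(\bu_\delta,\bu_\delta)$.

\begin{defn}
The configuration is \emph{resonant} if $\bE_\delta\to\infty$ as $\delta\to+0$, and \emph{non-resonant} if $\bE_\delta$ stays bounded. The constant $c$ is allowed to depend on $\delta$.
\end{defn}

\subsection{Main results and connection to existing studies}

For negative $c$, the problem without core, loss or source may have nonzero solutions, called perfect plasmon waves. Kohn, Lu, Schweizer and Weinstein \cite{KLSW} used such waves as trial functions to locate a critical radius in electrostatics, and a three-dimensional version with $c$ depending on the loss was given in \cite{LLL}. Planar elasticity was treated in \cite{AJKKY,LL2}.

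The central result of \cite{LL3}, its Theorem 3.1, lists the plasmon constants and the waves of an elastic ball. The proof there matches an interior and an exterior series, and arrives at a matrix of order $3(2n+1)$ whose eigenvalues are found by calculation. Two later works obtain equivalent information in the form of the spectrum of the elastic Neumann--Poincar\'e operator. Deng, Li and Liu \cite{DLL} express this singular integral operator through other layer potentials and evaluate these on each of three families of vector spherical harmonics. Stamm and Xiang \cite{SX} compute the layer potentials from traction formulas for radial multiples of the same three families.

The present paper contains the following. Our theorems carry the same numbers as their counterparts in the arXiv version of \cite{LL3}, to which all comparisons refer.

\begin{enumerate}
\item We prove Theorem \ref{thm:waves}, including the completeness of the list, by vector calculus alone. In each of the two difficult families, the wave is the gradient of a harmonic function on one side of the sphere, and there its traction is immediate. The jump of the traction depends only on the divergence and the curl on the other side. These have to be computed anyway to check the Lam\'e equation, and that equation forces the jump to be parallel to the displacement. By allowing negative degrees we treat both families at once.

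\item We deduce the four resonance and non-resonance theorems of \cite{LL3}. The primal and dual variational principles are replaced by the Cauchy--Schwarz inequality and a $2\times2$ determinant. Non-resonance is also obtained at the critical radius itself.

\item Some printed statements in \cite{LL3} need adjustment. The constant $\zeta_2$ contains a misprint (Remark \ref{rem:dictionary}). Theorem \ref{thm:fixed} must exclude a sequence of values of $c$, and Theorem \ref{thm:nocore} must exclude one cancellation in the source. Theorem \ref{thm:core} needs the slow decay of the source coefficients, which \cite{LL3} assumes in the course of the proof. We show that each of these three statements is false without the added hypothesis.
\end{enumerate}

The constants and the waves are not new, and neither are several of our tools. The solutions of the Lam\'e equation that we use go back to Kelvin; see \cite{Love}. The decomposition in Lemma \ref{lem:dec} is classical \cite{Ned}. Fukushima, Ji and Kang \cite{FJK} describe its summands through divergence-free and curl-free extensions, and they use the expression in \eqref{eq:jump} as a conormal derivative. The operator formulation in Section \ref{sec:var} follows Poincar\'e's variational problem \cite{KPS}. The trial functions in Section \ref{sec:res} are those of \cite{KLSW,LLL,LL3}, and the reduction of concentric structures to $2\times2$ blocks is familiar from \cite{ACKLM}. Our contribution is the shorter argument.

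Section \ref{sec:prel} fixes notation and records some standard identities. The waves are constructed in Section \ref{sec:waves} and applied in Section \ref{sec:res}. Section \ref{sec:end} contains final comments.

\section{Preliminaries for the elastostatic system}\label{sec:prel}

\subsection{Variational formulation}\label{sec:var}

This subsection is not needed for the construction of the waves. Let $\cS$ be the completion of $C_c^\infty(\R^3)^3$ in the norm
\[
\|\bu\|^2:=\bP(\bu,\bu)=\int_{\R^3}\mu|\nabla\bu|^2+(\lambda+\mu)|\nabla\cdot\bu|^2 .
\]
Since $\lambda+\mu>0$, this is the usual homogeneous Sobolev space. An $H^1_{\rm loc}$ field with $\cL\bu=0$ near infinity belongs to $\cS$ exactly when it is $O(r^{-1})$. Define $\Pi_D:\cS\to\cS$ and $\bPhi\in\cS$ by
\[
\bP(\Pi_D\bu,\bv)=\bP_D(\bu,\bv),\qquad
\bP(\bPhi,\bv)=-\int_{\partial B_q}\bF\cdot\overline{\bv}\qquad(\bv\in\cS).
\]
Then $\Pi_D\bu$ depends only on $\bu|_D$. Also $0\le\Pi_D\le I$, so that $\|\Pi_D\bu\|^2\le\bP_D(\bu,\bu)$. The weak form of \eqref{eq:lame} is
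\[
(\cA+\ii\delta)\bu_\delta=\bPhi,\qquad \cA:=I+(c-1)(\Pi_{B_R}-\Pi_\Sigma).
\]
The operator $\cA$ is self-adjoint, with norm at most $\max(1,|c|)$. Hence $\bu_\delta$ exists and is unique. Applying the Cauchy--Schwarz inequality to $\bP(\bPhi,\bpsi)=\bP(\bu_\delta,(\cA-\ii\delta)\bpsi)$ gives
\begin{equation}\label{eq:lower}
\bE_\delta\ge\frac{\delta\,|\bP(\bPhi,\bpsi)|^2}{2\big(\|\cA\bpsi\|^2+\delta^2\|\bpsi\|^2\big)}
\qquad(0\neq\bpsi\in\cS).
\end{equation}

\subsection{Spherical harmonic representations}

For $k\in\mathbb Z$, let $\cP_k$ be the space of harmonic functions on $\R^3\setminus\{0\}$ that are homogeneous of degree $k$. The Kelvin transform $p^*:=r^{-2k-1}p$ maps $\cP_k$ onto $\cP_{-k-1}$, and $p^{**}=p$. We apply it to vector fields componentwise. For $n\ge0$, the space $\cP_n$ consists of polynomials and has dimension $2n+1$.

For $p\in\cP_k$ and $\phi=\phi(r)$, Euler's identity $x\cdot\nabla p=kp$ gives
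\begin{equation}\label{eq:calc}
\begin{gathered}
\nabla\cdot(\phi\nabla p)=k\frac{\phi'}{r}\,p,\qquad
\nabla\times(\phi\nabla p)=\frac{\phi'}{r}\,x\times\nabla p,\\
\nabla\times(x\times\nabla p)=-(k+1)\nabla p.
\end{gathered}
\end{equation}
The fields $\nabla p$ and $x\times\nabla p$ are divergence-free and their curls are gradients. So they are harmonic and are annihilated by $\cL$. Their Kelvin transforms satisfy
\begin{equation}\label{eq:kelvin}
(x\times\nabla p)^*=x\times\nabla p^*,\quad
(\nabla p)^*=r^{1-2k}\nabla p,\quad
\nabla\cdot(\nabla p)^*=k(1-2k)p^*.
\end{equation}
For $n\ge0$ define three subspaces of $(\cP_n)^3$:
\[
\cX_n^1:=\{x\times\nabla p:p\in\cP_n\},\quad
\cX_n^2:=\{(\nabla p)^*:p\in\cP_{-n}\},\quad
\cX_n^3:=\nabla\cP_{n+1}.
\]
We identify their elements with their restrictions to $\Sp$, and write $\langle\cdot,\cdot\rangle_\Sp$ and $|\cdot|_\Sp$ for the inner product and norm of $L^2(\Sp)^3$.

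\begin{lem}\label{lem:dec}
The space $L^2(\Sp)^3$ is the orthogonal sum of the $\cX_n^j$. We have $\cX_0^1=\cX_0^2=\{0\}$. For $n\ge1$ and $j=1,2,3$, the dimensions are $2n+1$, $2n-1$ and $2n+3$.
\end{lem}

\begin{proof}
By \eqref{eq:calc} and Euler's identity, the three parametrisations by $p$ are injective when $p$ has nonzero degree. This gives the dimensions, which add up to $\dim(\cP_n)^3$. For $n=0$, the space $\cX_0^3$ of constants is all of $(\cP_0)^3$. On $\Sp$, the field $x\times\nabla p$ is tangential with zero surface divergence, so it is orthogonal to every gradient. Also $\nabla p=\nabla_\Sp p+kpx$ on $\Sp$. Thus $\cX_n^2\perp\cX_n^3$, because the underlying scalar spherical harmonics have different degrees $n-1$ and $n+1$. Finally, $L^2(\Sp)^3$ is the orthogonal sum of the $(\cP_n)^3$.
\end{proof}

The traction on $\Sp$ is
\begin{equation}\label{eq:traction}
T\bu:=\lambda(\nabla\cdot\bu)x+2\mu(\nabla^s\bu)x
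=\lambda(\nabla\cdot\bu)x+2\mu\,\partial_r\bu+\mu\,x\times(\nabla\times\bu).
\end{equation}
For $p\in\cP_k$, homogeneity and \eqref{eq:calc} give
\begin{equation}\label{eq:easy}
T(\nabla p)=2\mu(k-1)\nabla p,\qquad T(x\times\nabla p)=\mu(k-1)\,x\times\nabla p.
\end{equation}
If $\bv$ vanishes on $\Sp$, then on $\Sp$ we have $\nabla\cdot\bv=x\cdot\partial_r\bv$ and $\nabla\times\bv=x\times\partial_r\bv$. Hence $\partial_r\bv=(\nabla\cdot\bv)x-x\times(\nabla\times\bv)$, and \eqref{eq:traction} becomes
\begin{equation}\label{eq:jump}
T\bv=(\lambda+2\mu)(\nabla\cdot\bv)x-\mu\,x\times(\nabla\times\bv)\qquad\text{if }\bv|_\Sp=0.
\end{equation}

\section{Perfect plasmon elastic waves}\label{sec:waves}

A \emph{perfect plasmon wave} is a nonzero solution $\bpsi\in H^1_{\rm loc}(\R^3)^3$ of
\begin{equation}\label{eq:wave}
\begin{cases}
\cL\bpsi=0&\text{in }\R^3\setminus\partial B_R,\\
\bpsi|_-=\bpsi|_+,\quad c\,\partial_\nu\bpsi|_-=\partial_\nu\bpsi|_+&\text{on }\partial B_R,\\
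\bpsi=O(r^{-1})&\text{as }r\to\infty.
\end{cases}
\end{equation}
Here $\partial_\nu$ is the traction for $(\lambda,\mu)$, and $-$ and $+$ denote the inner and outer sides. For $\bh\in\cX_n^j$ put
\begin{equation}\label{eq:psi}
\bpsi_\bh:=
\begin{cases}
\bh-M_n(r^2-1)\nabla\nabla\cdot\bh,&r\le1,\\
\bh^*+K_n(r^2-1)\nabla\nabla\cdot\bh^*,&r>1,
\end{cases}
\qquad \bpsi_\bh^\rho(x):=\bpsi_\bh(x/\rho),
\end{equation}
where
\[
M_n:=\frac{\lambda+\mu}{2((n-1)\lambda+(3n-2)\mu)},\qquad
K_n:=\frac{\lambda+\mu}{2((n+2)\lambda+(3n+5)\mu)}.
\]

\begin{thm}\label{thm:waves}
Define the negative numbers
\begin{align*}
\zeta_1(n)&:=-\frac{n+2}{n-1}&&(n\ge2),\\
\zeta_2(n)&:=-\frac{(2n+2)((n-1)\lambda+(3n-2)\mu)}{(2n^2+1)\lambda+(2n^2-2n+2)\mu}&&(n\ge1),\\
\zeta_3(n)&:=-\frac{(2n^2+4n+3)\lambda+(2n^2+6n+6)\mu}{2n((n+2)\lambda+(3n+5)\mu)}&&(n\ge1).
\end{align*}
If $c=\zeta_j(n)$, then $\bpsi_\bh^R$ solves \eqref{eq:wave} for every $\bh\in\cX_n^j$. For $j=1,2,3$ this gives $2n+1$, $2n-1$ and $2n+3$ independent waves, respectively.

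Conversely, for any $c\ne0$, the solutions of \eqref{eq:wave} form the closed span in $\cS$ of those $\bpsi_\bh^R$ for which $\bh\in\cX_n^j$ and $\zeta_j(n)=c$. In particular, no other nonzero constant admits a wave.
\end{thm}

The proof shows that on both sides of $\Sp$ the traction of $\bpsi_\bh$ is a multiple of $\bh$. The plasmon constant is the ratio of the two multiples.

\begin{proof}
We begin with the one calculation that is needed. Let $k\in\mathbb Z$ and $p\in\cP_k$. For a constant $t$, consider
\begin{equation}\label{eq:w}
\bw:=r^{1-2k}\nabla p-\frac t2(r^2-1)\nabla p^*,
\end{equation}
which equals $\nabla p$ on $\Sp$. By \eqref{eq:calc},
\[
\nabla\cdot\bw=\alpha p^*,\quad \nabla\times\bw=\beta\,x\times\nabla p^*,\qquad
\alpha=k(1-2k)+(k+1)t,\quad\beta=1-2k-t.
\]
Since $\nabla\times(x\times\nabla p^*)=k\nabla p^*$, we have $\cL\bw=0$ away from the origin provided that
\begin{equation}\label{eq:key}
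(\lambda+2\mu)\alpha=k\mu\beta .
\end{equation}
This linear equation has the solution
\[
t=\frac{k(2k-1)(\lambda+\mu)}{d_k},\qquad d_k:=(k+1)(\lambda+2\mu)+k\mu,
\]
where $d_k\ne0$ because $k$ and $k+1$ never have opposite signs. Combining \eqref{eq:key} with $\alpha+(k+1)\beta=1-4k^2$ gives $\mu\beta=(1-4k^2)\mu(\lambda+2\mu)/d_k$.

Now apply \eqref{eq:jump} to $\bw-\nabla p$, which has the same divergence and curl as $\bw$. Using \eqref{eq:key} once more, we find on $\Sp$ that
\[
T\bw-T(\nabla p)=\mu\beta\,\big(kp\,x-x\times(x\times\nabla p)\big)=\mu\beta\,\nabla p .
\]
By \eqref{eq:easy}, therefore,
\begin{equation}\label{eq:Tw}
T\bw=-\tau_k\nabla p,\qquad
\tau_k:=-2\mu(k-1)-\mu\beta=\mu\,\frac{(2k^2+1)\lambda+2(k^2+k+1)\mu}{d_k}.
\end{equation}

By \eqref{eq:kelvin}, we may also write
\[
\bw=(\nabla p)^*+\frac{\lambda+\mu}{2d_k}(r^2-1)\nabla\nabla\cdot(\nabla p)^*.
\]
The coefficient here equals $-M_n$ for $k=-n$, and $K_n$ for $k=n+1$. So \eqref{eq:psi} consists of the pieces in the following table. The last two columns are read off from \eqref{eq:easy} and \eqref{eq:Tw}, and are defined by $T\bpsi_\bh|_-=a_n^j\bh$ and $T\bpsi_\bh|_+=-b_n^j\bh$.
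\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cc|cc}
j&k&r<1&r>1&a_n^j&b_n^j\\\hline
1&n&x\times\nabla p&x\times\nabla p^*&\mu(n-1)&\mu(n+2)\\
2&-n&\bw&\nabla p&-\tau_{-n}&2\mu(n+1)\\
3&n+1&\nabla p&\bw&2\mu n&\tau_{n+1}
\end{array}
\]
In each row the inner piece is a polynomial and the outer piece is $O(r^{-n-1})$. Both are annihilated by $\cL$, and both equal $\bh$ on $\Sp$. Since $\lambda>-2\mu/3$, the numbers $a_n^j$ and $b_n^j$ belonging to nonzero spaces $\cX_n^j$ are positive, except that $a_1^1=a_0^3=0$. After dilation, the traction condition in \eqref{eq:wave} reads $ca_n^j+b_n^j=0$. This is $c=\zeta_j(n)$, and the first assertion follows.

For the converse, integration by parts gives, for $\bv\in\cS$ and $\bh\in\cX_n^j$,
\begin{equation}\label{eq:green}
\bP_{B_\rho}(\bv,\bpsi_\bh^\rho)=\rho\,a_n^j\langle\bv(\rho\,\cdot),\bh\rangle_\Sp,\qquad
\bP_{\R^3\setminus B_\rho}(\bv,\bpsi_\bh^\rho)=\rho\,b_n^j\langle\bv(\rho\,\cdot),\bh\rangle_\Sp .
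\end{equation}
Let $\bv$ solve \eqref{eq:wave}, that is, $c\bP_{B_R}(\bv,\cdot)+\bP_{\R^3\setminus B_R}(\bv,\cdot)=0$. Suppose that $\bv$ is orthogonal in $\cS$ to all the waves already found for this $c$. Then $\langle\bv(R\,\cdot),\bh\rangle_\Sp=0$ for every $\bh\in\cX_n^j$: use \eqref{eq:green} with the equation if $ca_n^j+b_n^j\ne0$, and with the orthogonality otherwise. By Lemma \ref{lem:dec}, $\bv$ vanishes on $\partial B_R$. We may thus test the equation with the inner and outer parts of $\bv$ separately, and we obtain $\bv=0$.
\end{proof}

\begin{rem}\label{rem:dictionary}
In the notation of \cite{LL3}, we have $\bh=\mathbf G^nr^n\mathbf Y_n$ and $K_n=k_n$, and $\mathbf t^3_{n-1}$ and $\mathbf t^1_{n+1}$ are the coefficient vectors of $\nabla\cdot\bh$ and $\nabla\cdot\bh^*$. By \eqref{eq:kelvin}, both vanish on $\cX_n^1$. For $\bh\ne0$, only $\mathbf t^1_{n+1}$ vanishes if $\bh\in\cX_n^2$, and only $\mathbf t^3_{n-1}$ vanishes if $\bh\in\cX_n^3$. These are the conditions that label the three families in \cite{LL3}. As $\bh$ runs through an orthonormal basis of $\cX_n^j$, which may be taken real, the fields $R^n\bpsi_\bh^R$ are the waves $\widehat{\bpsi}_{n,k}$ of that paper. The degree $n=1$ is omitted there, and the numerator of $\zeta_2$ is printed with $(2n-2)\mu$ in place of $(3n-2)\mu$.
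\end{rem}

\begin{rem}
The single-layer potential of $\bh|_\Sp$ is $-\bpsi_\bh/(a_n^j+b_n^j)$. Hence $\bh$ is a Neumann--Poincar\'e eigenfunction with eigenvalue $(b_n^j-a_n^j)/(2(a_n^j+b_n^j))$. For $j=1,2,3$ these are the eigenvalues $\xi_1^n$, $\xi_3^n$ and $\xi_2^{n+1}$ of \cite[Theorem 3.1]{DLL}, which confirms the corrected value of $\zeta_2$.
\end{rem}

\section{Plasmon resonances for the elastostatic system}\label{sec:res}

Expand the source as
\[
\bF(q\,\cdot)=\sum_{n\ge1}\sum_{j=1}^3\bF_n^j,\qquad \bF_n^j\in\cX_n^j,\qquad \gamma_n^j:=|\bF_n^j|_\Sp .
\]
We say that it has \emph{type $j$} if only the components with upper index $j$ are present. Below, $C$ denotes positive constants independent of $n$ and $\delta$.

From the table, $a_n^j+b_n^j$ is comparable to $n$, and the $\zeta_j(n)$ tend to $-1$, $-\frac{\lambda+3\mu}{\lambda+\mu}$ and $-\frac{\lambda+\mu}{\lambda+3\mu}$, respectively. By \eqref{eq:green}, for $\bh\in\cX_n^j$,
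\begin{equation}\label{eq:eig}
\Pi_{B_\rho}\bpsi_\bh^\rho=\frac{a_n^j}{a_n^j+b_n^j}\bpsi_\bh^\rho,\qquad
\|\bpsi_\bh^\rho\|^2=\rho(a_n^j+b_n^j)|\bh|_\Sp^2,
\end{equation}
and
\begin{equation}\label{eq:Phi}
\bPhi=-\sum_{n,j}\frac{q}{a_n^j+b_n^j}\,\bpsi^q_{\bF_n^j}.
\end{equation}
For $s>1$, the field $\bpsi_\bh(s\,\cdot)$ on $\Sp$ equals $s^{-n-1}\bh$ if $j=1,2$. If $j=3$, there is in addition a multiple of $\nabla p^*|_\Sp\in\cX_{n+2}^2$. Hence
\begin{equation}\label{eq:pair}
\bP(\bPhi,\bpsi_\bh^R)=-q^2(R/q)^{n+1}\langle\bF_n^j,\bh\rangle_\Sp
\qquad\text{if }j\ne3\text{ or }\bF_{n+2}^2=0.
\end{equation}

\subsection{Non-resonance for a fixed constant}

Put
\[
\theta_n:=\frac{n-1}{2n+1},\qquad D_n(c):=c+(c-1)^2\theta_n(1-\theta_n)(1-R^{-2n-1}).
\]

\begin{thm}\label{thm:fixed}
Let $\Sigma=B_1$ and $R>1$, let $c<0$ be fixed, and let the source have type $1$. If $\gamma_n^1=0$ whenever $D_n(c)=0$, then $\bE_\delta=O(\delta)$. Otherwise the configuration is resonant.
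\end{thm}

Each $D_n$ with $n\ge2$ has two negative roots. At these values, the proof in \cite{LL3} divides by a coefficient $e_6$ that vanishes. The value $c=-1$ is never a root.

\begin{proof}
Fix $n$ with $\bh:=\bF_n^1\ne0$, and put $\be_\rho:=\bpsi_\bh^\rho/\|\bpsi_\bh^\rho\|$. For $\rho<s$, formulas \eqref{eq:psi} and \eqref{eq:eig} give
\[
\be_s=(\rho/s)^{n+1/2}\be_\rho\ \text{ in }B_\rho,\qquad
\be_\rho=(\rho/s)^{n+1/2}\be_s\ \text{ outside }B_s .
\]
Write $\theta=\theta_n$ and $\varepsilon=R^{-n-1/2}$. Since $\Pi_{B_\rho}\be_\rho=\theta\be_\rho$, it follows that $\Pi_{B_1}\be_R=\varepsilon\theta\be_1$ and $(I-\Pi_{B_R})\be_1=\varepsilon(1-\theta)\be_R$. Thus
\begin{equation}\label{eq:block}
\begin{aligned}
\cA\be_R&=\big(1+(c-1)\theta\big)\be_R-(c-1)\varepsilon\theta\,\be_1,\\
\cA\be_1&=\big(c-(c-1)\theta\big)\be_1-(c-1)\varepsilon(1-\theta)\,\be_R .
\end{aligned}
\end{equation}
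On the plane spanned by $\be_1$ and $\be_R$, the self-adjoint operator $\cA$ has determinant $D_n(c)$. So both of its eigenvalues there have modulus at least $|D_n(c)|/\max(1,|c|)$. The field $\be_q-(R/q)^{n+1/2}\be_R$ vanishes in $B_R$, and is therefore fixed by $\cA$. Consequently
\[
\|(\cA+\ii\delta)^{-1}\be_q\|\le2+\frac{C(R/q)^n}{\max(\delta,|D_n(c)|)} .
\]
The invariant spaces spanned by $\be_1,\be_R,\be_q$ for different $n$ are orthogonal, by \eqref{eq:green}. Hence \eqref{eq:eig} and \eqref{eq:Phi} give
\begin{equation}\label{eq:upper}
\bE_\delta\le C\delta\sum_{n\ge1}\frac{(\gamma_n^1)^2}{n}
\left(1+\frac{(R/q)^{2n}}{\max(\delta,|D_n(c)|)^2}\right),
\end{equation}
with $C$ uniform for bounded $c$.

If $c\ne-1$, then $D_n(c)\to(c+1)^2/4>0$, while $D_n(-1)\le-9/(2n+1)^2$. In either case $|D_n(c)|\ge C^{-1}n^{-2}$ whenever $D_n(c)\ne0$. As $q>R$, the first assertion follows from \eqref{eq:upper}.

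Suppose instead that $D_n(c)=0$ and $\gamma_n^1\ne0$. Then $n\ge2$, and the plane contains some $\bpsi\ne0$ with $\cA\bpsi=0$. By \eqref{eq:block}, $\be_R$ is not an eigenvector, so it is not orthogonal to $\bpsi$. Since $\bpsi$ is orthogonal to the fixed vector above, $\bP(\be_q,\bpsi)\ne0$. Hence $\bP(\bPhi,\bpsi)\ne0$, and \eqref{eq:lower} gives $\bE_\delta\ge C^{-1}\delta^{-1}$.
\end{proof}

\subsection{Resonance with no core}

\begin{thm}\label{thm:nocore}
Let $\Sigma=\emptyset$, $c=\zeta_j(n)$ and $\gamma_n^j\ne0$. If $j=3$, assume also that $\bP(\bPhi,\bpsi_\bh^R)\ne0$ for some $\bh\in\cX_n^3$. Then $\bE_\delta\ge C^{-1}\delta^{-1}$, so the configuration is resonant.
\end{thm}

The additional assumption is automatic if $\bF_{n+2}^2=0$. For any other $\bF_{n+2}^2$, it excludes just one value of $\bF_n^3$.

\begin{proof}
By \eqref{eq:pair} or by assumption, $\bP(\bPhi,\bpsi_\bh^R)\neq0$ for some $\bh\in\cX_n^j$. Theorem \ref{thm:waves} says that $\cA\bpsi_\bh^R=0$. Now apply \eqref{eq:lower}.
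\end{proof}

\begin{rem}
The assumption for $j=3$ cannot be dropped. Take $n$ so large that $c=\zeta_3(n)\ne\zeta_2(n+2)$, and a real nonzero $\bh\in\cX_{n+2}^2$. Continue the polynomial $\bpsi_\bh^R|_{B_R}$ to $B_q$. By \eqref{eq:w}, its trace on $\partial B_q$ has nonzero components in $\cX_{n+2}^2$ and $\cX_n^3$, and no others. By \eqref{eq:Phi}, there is a source with $\gamma_n^3\ne0$ for which $\bPhi$ has this trace, and so equals the polynomial in $B_q$. Then $\bPhi-\bpsi_\bh^R$ vanishes in $B_R$ and is fixed by $\cA$. By \eqref{eq:eig}, $\bpsi_\bh^R$ is an eigenvector of $\cA$ with nonzero eigenvalue. Hence $\bE_\delta=O(\delta)$.
\end{rem}

\subsection{Resonance with a core of an arbitrary shape}

From now on $R>1$ and $\delta\le1/R$. Let $N=n_\delta\ge2$ be the smallest integer with $R^{-N}<\delta$, so that
\begin{equation}\label{eq:N}
R^{-N}<\delta\le R^{1-N}.
\end{equation}

\begin{thm}\label{thm:core}
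Let $\Sigma\subset B_1$ and $c=\zeta_j(N)$, and let the source have type $j$. Put $m=1$ if $j=1,3$, and $m=3$ if $j=2$. Then
\begin{equation}\label{eq:core}
\bE_\delta\ge C^{-1}\,\frac{(\gamma_N^j)^2}{N^m}\left(\frac{R^3}{q^2}\right)^{N}.
\end{equation}
The configuration is therefore resonant whenever the right-hand side tends to infinity. In particular, it is resonant if $R<q<R^{3/2}$ and $\liminf_n(\gamma_n^j)^{1/n}>q/R^{3/2}$.
\end{thm}

The proof in \cite{LL3} is written out for $j=1$. It assumes the divergence of the same expression, with a single Fourier coefficient in place of $\gamma_N^1$.

\begin{proof}
We may assume that $\gamma_N^j\ne0$. Take $\bh=\bF_N^j/\gamma_N^j$ and $\bpsi=\bpsi_\bh^R$. Then $\|\bpsi\|^2\le CN$, and $|\bP(\bPhi,\bpsi)|=q^2(R/q)^{N+1}\gamma_N^j$ by \eqref{eq:pair}. Theorem \ref{thm:waves} gives $\cA\bpsi=(1-c)\Pi_\Sigma\bpsi$, so
\begin{equation}\label{eq:small}
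\|\cA\bpsi\|^2\le C\,\bP_{B_1}(\bpsi,\bpsi)\le CN^mR^{-2N}.
\end{equation}
For $j=1,3$, the last inequality holds because $\bpsi$ is homogeneous of degree $N$ in $B_R$.

For $j=2$, the field $\bpsi$ is in $B_R$ the sum of two homogeneous polynomials, of degrees $N$ and $N-2$. By \eqref{eq:w}, the second is $\frac t2(\nabla p^*)(x/R)$, where $|t|\le CN$ and $\nabla p^*\in\cX_{N-2}^3$. Comparing normal components gives $|\nabla p^*|_\Sp\le|\nabla p|_\Sp=1$. By \eqref{eq:green}, the second polynomial has energy at most $CN^3$ in $B_R$. By the triangle inequality, so does the first. Scaling each to $B_1$ proves \eqref{eq:small}.

Inserting these bounds and \eqref{eq:N} into \eqref{eq:lower} gives \eqref{eq:core}.
\end{proof}

\subsection{Non-resonance in the radial case}

\begin{thm}\label{thm:outside}
Let $\Sigma=B_1$ and $c=\zeta_1(N)$, and let the source have type $1$. Then
\begin{equation}\label{eq:outside}
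\bE_\delta\le C\delta\sum_{n\ge1}(\gamma_n^1)^2+C\sum_{n\ge N}\frac{(\gamma_n^1)^2}{n}\left(\frac{R^3}{q^2}\right)^n .
\end{equation}
If $q\ge R^{3/2}$, then $\bE_\delta\to0$, so the configuration is non-resonant.
\end{thm}

\begin{proof}
Here $-4\le c<-1$ and $1-c=1/\theta_N$. For $n<N$, dropping the term $R^{-2n-1}$ gives
\[
D_n(c)\le\Big(1-\frac{\theta_n}{\theta_N}\Big)\Big(c+\frac{\theta_n}{\theta_N}\Big)
\le-\Big(1-\frac{\theta_n}{\theta_N}\Big)^2\le-(\theta_{n+1}-\theta_n)^2\le-C^{-1}n^{-4}.
\]
So for $n<N$ the bracket in \eqref{eq:upper} is bounded. For $n\ge N$, use $\max(\delta,|D_n(c)|)\ge\delta$ and $\delta^{-1}<R^n$. This proves \eqref{eq:outside}. If $q\ge R^{3/2}$, the last sum is the tail of a convergent series.
\end{proof}

By \eqref{eq:outside}, a source with sufficiently fast decaying coefficients is non-resonant for every $q>R$. Thus a slow decay hypothesis is indispensable in Theorem \ref{thm:core}.

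\section{Concluding remarks}\label{sec:end}

The construction of the waves rests on the relation \eqref{eq:key}, which is used once for the differential equation and once for the traction. The constants $\zeta_2$ and $\zeta_3$ both come from the ratio $-\tau_k/(2\mu(k-1))$: it equals $\zeta_3(n)$ at $k=n+1$, and $1/\zeta_2(n)$ at $k=-n$. For a spherical core and sources of type $1$, the bounds \eqref{eq:core} and \eqref{eq:outside} involve the same sequence $n^{-1}(\gamma_n^1)^2(R^3/q^2)^n$, which explains the critical radius $R^{3/2}$. As in \cite{LL3}, the non-resonance theorems are confined to that geometry and that type. Localisation and cloaking are not addressed here; for these, see \cite{DLL}.

\end{document}
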